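\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inc}{\mathrm{inc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Proving the Sandwich Theorem for Covers\\ by Composing Contractions}
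\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sandwich theorem of Botnan and Spreemann controls the persistent homology
of a sequence of covers that lies between two sequences of good covers. Its
proof rests on two theorems about homotopy colimits.

We give a proof from the definitions. Composing the contractions of the
intersections in a good cover gives one formula for both a map from the nerve
back to the space and the homotopy that goes with it. The interleaving then
follows by cancellation. It holds for the nerves themselves, up to homotopy,
and it does not need the coherence relations of the original statement.

Finally, we recover the error bound for coarsened \v{C}ech complexes in
Euclidean space.
\end{abstract}

\section{Introduction}
Persistent homology is often computed from nerves, and a nerve is cheaper to
store when its cover has few members. One way to economize is to replace a
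cluster of nearly equal balls by their union. The merged sets may have
complicated intersections, however, and the new nerve need not have the
homology of the covered space.

Botnan and Spreemann~\cite[Section~3.1]{BS} bounded the resulting error. Their
sandwich theorem compares an arbitrary sequence of covers $\cV$ with a sequence
of good covers $\cU$, by way of a second sequence of good covers $\cW$. The
difficulty is that $\cU$ is tied to the other two only through inclusions of
the covered spaces, which do not come with maps between the nerves. Even for
constant sequences, the theorem says that two good covers of one space have
nerves with the same homology. It therefore contains a form of the Nerve lemma,
and the proof of that lemma accounts for most of the work.

\subsection{Contributions}
We prove the sandwich theorem without quoting any version of the Nerve lemma.
A point $t$ of a nerve singles out a nested family of intersections, found by
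sorting its coordinates. We run the contractions of these intersections one
after another, for lengths of time given by the differences between consecutive
coordinates. Some difference is large, so some contraction finishes, and the
endpoint does not depend on the starting point. This defines a map from the
nerve to the space. Scaling $t$ down to zero turns all the contractions off,
which gives the required homotopy.

This formula takes the place of the homotopy colimit and of both theorems about
its projections. It needs no gluing theorem, homotopy extension, induction over
skeleta or exact sequence. Of homology we use only that it is a homotopy
invariant functor. The result is also somewhat stronger than the original: the
interleaving exists before homology is applied, and the maps of covers between
$\cV$ and $\cW$ need not satisfy any relations.

\subsection{Outline}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:covers} contains the
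whole proof, with the formula in Section~\ref{sec:inverse} and the sandwich
theorem in Section~\ref{sec:sandwich}. Section~\ref{sec:cech} treats the
Euclidean application.

\subsection{Related work}
The proof in~\cite{BS} passes through the homotopy colimit of a cover and
quotes~\cite[Section~4.G]{Hatcher} for its two projections, extending work of
Chazal and Oudot~\cite{CO}. We keep the plan of~\cite{BS}, which is to travel
between nerves through the covered spaces, and we arrive at the same
homomorphisms.

Several later treatments of the Nerve lemma could be used in that plan. Bauer
\textit{et al.}~\cite{BKRR} survey the functorial versions and treat open covers
by homotopy colimits. Virk~\cite{Virk} works directly with the partition of
unity map, as we do, and inverts it by quoting a gluing theorem of tom
Dieck~\cite{tD}. For homology alone, that theorem can be traded for a
Mayer--Vietoris induction in the style of~\cite{BT}, which relies on excision
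and the five lemma. De Silva~\cite{dS} derives the Nerve lemma from a carrier
lemma based on cofibrations. The approximate nerve theorems of~\cite{GS,CS}
concern a different hypothesis, namely that the homology of each intersection
is short-lived.

Closest to our construction is the method, going back to Weil~\cite{Weil}, of
building an inverse and its homotopies by successive extensions; see
Nag\'orko~\cite{Nag}, and~\cite[Proposition~5.3]{KN} for a version that extends
over cones using fixed contractions. Our inverse can be read as a closed form
of such a coning construction. What we add is that the same expression, with a
free starting point and a scaled parameter, is already the homotopy. We know of
no earlier source for this observation. Lemmas~\ref{lem:segment}
and~\ref{lem:refine} are classical facts of \v{C}ech
theory~\cite[Chapters~IX and~X]{ES}, and Leit\~ao~\cite{Leitao} uses the
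contiguity in Lemma~\ref{lem:refine} to obtain interleavings from the mere
existence of refinements.

\section{Background material}\label{sec:back}
As in~\cite{BS}, all covering sets lie in one metric space. A \textbf{cover} is
a finite family $\cA=\{A_i\mid i\in I\}$ of sets that are open in their union.
We denote the union by the corresponding plain letter $A$. For
$\sigma\subseteq I$ put $A_\sigma=\bigcap_{i\in\sigma}A_i$, with
$A_\emptyset=A$. The simplices of the \textbf{nerve} $N\cA$ are the nonempty
$\sigma$ with $A_\sigma\neq\emptyset$, and the cover is \textbf{good} if
$A_\sigma$ is contractible for every simplex $\sigma$. Writing
$\supp t=\{i\mid t_i>0\}$, we realize the nerve as
\[
  |N\cA|=\Bigl\{t\in[0,1]^I \Bigm| \textstyle\sum_i t_i=1,\
  \supp t\in N\cA\Bigr\}.
\]

A \textbf{map of covers} from $\cA$ to $\cB=\{B_j\mid j\in J\}$ is a function
$F:I\to J$ with $A_i\subseteq B_{F(i)}$ for all $i$. It extends linearly to
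$|F|:|N\cA|\to|N\cB|$. If such a function exists, we say that $\cA$
\textbf{refines} $\cB$ and write $\cA\preceq\cB$. A \textbf{sequence of covers}
$\cU$ consists of covers $\cU(\alpha)$ for $\alpha\geq0$ and maps of covers
$\cU(\alpha)\to\cU(\beta)$ for $\alpha\leq\beta$, compatible with identities
and composition.

\subsection{Persistence modules and approximations}
Applying homology over a field to the nerves of a sequence of covers gives a
\textbf{persistence module} $H_p(|N\cU|)$, that is, a functor from
$[0,\infty)$ to vector spaces. We write $\eta^{\alpha,\beta}$ for the structure
maps of any such module.

\begin{definition}\label{def:approx}
Let $c\geq1$. Persistence modules $X$ and $Y$ are \textbf{$c$-approximate} if
there are linear maps $\phi_\alpha:X(\alpha)\to Y(c\alpha)$ and
$\psi_\alpha:Y(\alpha)\to X(c\alpha)$ such that, for all $\alpha\leq\beta$,
\begin{equation}\label{eq:approx}
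\begin{aligned}
  \phi_\beta\,\eta^{\alpha,\beta}&=\eta^{c\alpha,c\beta}\phi_\alpha, &\qquad
  \psi_{c\alpha}\phi_\alpha&=\eta^{\alpha,c^2\alpha},\\
  \psi_\beta\,\eta^{\alpha,\beta}&=\eta^{c\alpha,c\beta}\psi_\alpha, &\qquad
  \phi_{c\alpha}\psi_\alpha&=\eta^{\alpha,c^2\alpha}.
\end{aligned}
\end{equation}
\end{definition}

These relations give
$\psi_\beta\eta^{\alpha,\beta}\phi_{\alpha/c}
=\eta^{c\alpha,c\beta}\psi_\alpha\phi_{\alpha/c}=\eta^{\alpha/c,c\beta}$, and
likewise with $\phi$ and $\psi$ exchanged, so they are equivalent to the four
diagrams of~\cite[Definition~3]{BS}. The notion matters because $c$-approximate
modules of finite-dimensional spaces have persistence diagrams within
bottleneck distance $\log c$ on the logarithmic scale~\cite{CCGGO}. Our proofs
do not use this fact.

\section{Nerves of sequences of covers}\label{sec:covers}
For a cover $\cA$ and a point $x\in A$, let
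$w_i(x)=\min\{1,\dist(x,A\setminus A_i)\}$, where the distance to the empty set
is infinite. Dividing the vector $(w_i(x))_{i\in I}$ by the sum of its entries
gives a continuous map
\[
  f_\cA:A\to|N\cA|,\qquad \supp f_\cA(x)=\{i\mid x\in A_i\}.
\]
We omit inclusions of spaces from composites. For instance, if $A\subseteq B$
then $f_\cB$ also denotes its restriction to $A$.

\begin{lemma}\label{lem:segment}
If $u:Z\to A$ and $v:Z\to|N\cA|$ are continuous and $u(z)\in A_{\supp v(z)}$
for all $z$, then $v\simeq f_\cA u$.
\end{lemma}
\begin{proof}
Both $v(z)$ and $f_\cA u(z)$ lie in the closed simplex on
$\{i\mid u(z)\in A_i\}$, so the straight-line homotopy stays in $|N\cA|$.
\end{proof}

\begin{lemma}\label{lem:refine}
If $F$ and $F'$ are maps of covers from $\cA$ to $\cB$, then $|F|\simeq|F'|$
and $|F|f_\cA\simeq f_\cB$.
\end{lemma}
\begin{proof}
Let $t\in|N\cA|$ have support $\sigma$. Since
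$\emptyset\neq A_\sigma\subseteq B_{F(\sigma)\cup F'(\sigma)}$, the points
$|F|(t)$ and $|F'|(t)$ lie in a common simplex, and the straight-line homotopy
applies again. The second claim is Lemma~\ref{lem:segment} for $\cB$, with
$u$ the inclusion of $A$ and $v=|F|f_\cA$.
\end{proof}

Whenever $\cA\preceq\cB$, we may therefore write $r:|N\cA|\to|N\cB|$ for the
map induced by any map of covers. Its homotopy class depends only on $\cA$ and
$\cB$. Since maps of covers compose, we have
\begin{equation}\label{eq:r}
  rr\simeq r,\qquad rf_\cA\simeq f_\cB.
\end{equation}

\subsection{An explicit inverse for good covers}\label{sec:inverse}
Let $\cG=\{G_i\mid i\in I\}$ be a good cover with $n\geq1$ members, and put
$\delta=1/(2n^2)$. The \textbf{gap} of a nonempty set $\sigma\subseteq I$ at a
vector $t\in[0,1]^I$ is the continuous function
\[
  \gamma_\sigma(t)=\min_{i\in\sigma}t_i-\max_{j\notin\sigma}t_j,
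\]
where an empty maximum is $0$. Let $a_1<\dots<a_k$ be the distinct positive
coordinates of $t$, and let $a_0=0$. The sets with positive gap are exactly the
sets $\{i\mid t_i\geq a_l\}$ for $1\leq l\leq k$, and their gaps are
$a_l-a_{l-1}$. Hence:
\begin{itemize}
\item[(a)] The sets with positive gap form a chain of subsets of $\supp t$.
\item[(b)] If $t\in|N\cG|$, then some simplex has gap at least $2\delta$,
  because at most $n$ positive gaps add up to $a_k\geq1/n$.
\end{itemize}

For each simplex $\sigma$ choose a contraction
$h_\sigma^s:G_\sigma\to G_\sigma$, with time $s\in\R$ parametrized so that
$h_\sigma^s$ is the identity for $s\leq\delta$ and a constant map for
$s\geq2\delta$. For $s<\delta$, extend $h_\sigma^s$ to the identity of all of
$G$. The map $(x,s)\mapsto h_\sigma^s(x)$ is then continuous on
\[
  (G_\sigma\times\R)\cup\bigl(G\times(-\infty,\delta)\bigr),
\]
since it is continuous on each of these two open subsets of $G\times\R$.

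List the simplices of $N\cG$ as $\sigma_1,\dots,\sigma_m$, larger ones first.
For $t\in[0,1]^I$ and $x\in G_{\supp t}$ define
\begin{equation}\label{eq:R}
  R_t(x)=h_{\sigma_m}^{\gamma_{\sigma_m}(t)}\circ\dots\circ
         h_{\sigma_1}^{\gamma_{\sigma_1}(t)}(x).
\end{equation}
To see that this makes sense, call $\sigma$ \textbf{active} if
$\gamma_\sigma(t)\geq\delta$. An inactive simplex contributes the identity of
$G$. By (a), the active simplices occur in an order
$\supp t\supseteq\tau_1\supset\dots\supset\tau_e$, so that
\[
  x\in G_{\supp t}\subseteq G_{\tau_1}\subseteq\dots\subseteq G_{\tau_e}.
\]
As $h_\tau^s$ maps $G_\tau$ to itself, every factor in~\eqref{eq:R} is
evaluated within its domain. Thus $R_t(x)$ is a composite of a fixed finite
list of continuous maps, and it is jointly continuous in $x$ and $t$.

\begin{example}
For three sets with a common point and $t_1\geq t_2\geq t_3$, the formula reads
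\[
  R_t=h_{\{1\}}^{t_1-t_2}\circ h_{\{1,2\}}^{t_2-t_3}\circ h_{\{1,2,3\}}^{t_3}.
\]
The point moves first in $G_1\cap G_2\cap G_3$, then in $G_1\cap G_2$, and
finally in $G_1$. As $t_2$ approaches $t_1$, the last contraction is turned off
before that of $G_2$ takes its place.
\end{example}

\begin{proposition}\label{prop:inverse}
For $t\in|N\cG|$, the point $g_\cG(t)=R_t(x)$ does not depend on the choice of
$x\in G_{\supp t}$. The map $g_\cG:|N\cG|\to G$ is continuous, and
\[
  g_\cG f_\cG\simeq\id,\qquad f_\cG g_\cG\simeq\id.
\]
\end{proposition}
\begin{proof}
By (b), one factor of $R_t$ is a constant map, which proves the first claim.
On a closed simplex $|\sigma|$ we can use the same $x\in G_\sigma$ for all $t$.
So $g_\cG$ is continuous on each of the finitely many closed simplices, and
hence on $|N\cG|$.

Since $R_0$ is the identity of $G$, a homotopy from $\id$ to $g_\cG f_\cG$ is
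given by
\[
  (x,s)\mapsto R_{s f_\cG(x)}(x),\qquad 0\leq s\leq1.
\]

For the other composite, let $t\in|N\cG|$, and let $q(t)$ be the vector with
entries $\max\{0,\,t_i-\max_jt_j+\delta\}$, divided by their positive sum. This
depends continuously on $t$. Let $\tau$ be the last active simplex at $t$. Then
$g_\cG(t)\in G_\tau$. Also $t_i\leq\max_jt_j-\delta$ for $i\notin\tau$, so
\[
  \supp q(t)\subseteq\tau\subseteq\supp t.
\]
Thus $q$ maps $|N\cG|$ to itself and is homotopic to the identity along
straight lines. Lemma~\ref{lem:segment}, with $u=g_\cG$ and $v=q$, gives
$q\simeq f_\cG g_\cG$.
\end{proof}

For a cover of the empty space we let $g_\cG$ be the empty map.

\subsection{The sandwich theorem}\label{sec:sandwich}
Fix $c\geq1$. Suppose that $\cU$, $\cV$ and $\cW$ are sequences of covers such
that, for every $\alpha\geq0$,
\begin{equation}\label{eq:sandwich}
  U(\alpha)\subseteq V(\alpha)\subseteq W(\alpha)\subseteq U(c\alpha),
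  \qquad
  \cV(\alpha)\preceq\cW(\alpha)\preceq\cV(c\alpha).
\end{equation}
These are the assumptions of~\cite{BS}, without the coherence relations imposed
there on the maps of covers. When the covers in $\cU$ and $\cW$ are good, we can
define
\begin{align*}
  \Phi_\alpha&=f_{\cV(c\alpha)}\,g_{\cU(\alpha)}
     :|N\cU(\alpha)|\to|N\cV(c\alpha)|,\\
  \Psi_\alpha&=f_{\cU(c\alpha)}\,g_{\cW(\alpha)}\,r
     :|N\cV(\alpha)|\to|N\cU(c\alpha)|.
\end{align*}

\begin{theorem}\label{thm:sandwich}
Assume~\eqref{eq:sandwich}, and let the covers in $\cU$ and $\cW$ be good. Then
$\Phi$ and $\Psi$ satisfy the relations~\eqref{eq:approx} up to homotopy. The
homomorphisms $\phi_\alpha=(\Phi_\alpha)_*$ and $\psi_\alpha=(\Psi_\alpha)_*$
therefore make $H_p(|N\cU|)$ and $H_p(|N\cV|)$ $c$-approximate for every $p$.
\end{theorem}
\begin{proof}
If a good cover $\cG$ refines a cover $\cB$, then
Proposition~\ref{prop:inverse} and~\eqref{eq:r} give
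\begin{equation}\label{eq:key}
  r\simeq rf_\cG g_\cG\simeq f_\cB g_\cG.
\end{equation}
If $\cB$ is good as well, it follows that $g_\cB r\simeq g_\cG$.

All structure maps between nerves are of the form $r$. For $\alpha\leq\beta$ we
thus have
\begin{align*}
  \Phi_\beta\,r&\simeq f_{\cV(c\beta)}\,g_{\cU(\alpha)}\simeq r\,\Phi_\alpha,\\
  \Psi_\beta\,r&\simeq f_{\cU(c\beta)}\,g_{\cW(\alpha)}\,r\simeq r\,\Psi_\alpha,
\end{align*}
where in the second line we factored the refinement
$\cV(\alpha)\preceq\cW(\beta)$ through $\cW(\alpha)$. The remaining two
relations are
\begin{align*}
  \Psi_{c\alpha}\Phi_\alpha
   &=f_{\cU(c^2\alpha)}\bigl(g_{\cW(c\alpha)}\,r\,f_{\cV(c\alpha)}\bigr)
     g_{\cU(\alpha)}
    \simeq f_{\cU(c^2\alpha)}\,g_{\cU(\alpha)}\simeq r,\\
  \Phi_{c\alpha}\Psi_\alpha
   &=f_{\cV(c^2\alpha)}\bigl(g_{\cU(c\alpha)}\,f_{\cU(c\alpha)}\bigr)
     g_{\cW(\alpha)}\,r
    \simeq f_{\cV(c^2\alpha)}\,g_{\cW(\alpha)}\,r\simeq rr\simeq r.
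\end{align*}
Here each bracket is homotopic to an inclusion, by~\eqref{eq:r} and
Proposition~\ref{prop:inverse}. After removing it we applied~\eqref{eq:key}, to
$\cU(\alpha)\preceq\cU(c^2\alpha)$ in the first line and to
$\cW(\alpha)\preceq\cV(c^2\alpha)$ in the second.
\end{proof}

\begin{corollary}
Under the same assumptions, the modules $H_p(|N\cU|)$, $H_p(|N\cV|)$ and
$H_p(|N\cW|)$ are pairwise $c$-approximate.
\end{corollary}
\begin{proof}
For $\cU$ and $\cW$, apply the theorem to the triple $(\cU,\cW,\cW)$. For $\cV$
and $\cW$, use the maps $r$ in both directions together with $rr\simeq r$.
\end{proof}

\begin{remark}
The statement in~\cite{BS} names particular homomorphisms, and they agree with
ours. That paper uses the space of pairs $(t,x)$ with $t\in|N\cA|$ and
$x\in A_{\supp t}$, its continuous projections $\pi_1$ and $\pi_2$, and the map
$\kappa_\cA=(\pi_1)_*(\pi_2)_*^{-1}$. Its interleaving consists of
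\[
  \kappa_{\cV(c\alpha)}\circ\inc_*\circ\kappa_{\cU(\alpha)}^{-1}
  \qquad\text{and}\qquad
  \kappa_{\cU(c\alpha)}\circ\inc_*\circ\kappa_{\cW(\alpha)}^{-1}\circ r_*,
\]
where $\inc$ denotes an inclusion. Lemma~\ref{lem:segment} gives
$\pi_1\simeq f_\cA\pi_2$. Hence $\kappa_\cA=(f_\cA)_*$, and the two displayed
maps are $(\Phi_\alpha)_*$ and $(\Psi_\alpha)_*$.
\end{remark}

\section{Coarsening the \v{C}ech complex in Euclidean space}\label{sec:cech}
We now recover the error bound of~\cite[Section~4.2.1]{BS}. The choice of convex
hulls for $\cW$ is taken from there. We replace the geometric case analysis by
the standard variance identity, familiar from proofs of Jung's theorem.

Let $P\subset\R^d$ be finite and let $\epsilon\geq0$. Write $B(a;\alpha)$ for
the open ball of radius $\alpha$ about $a$, with $B(a;0)=\{a\}$. The covers
$\cU(\alpha)=\{B(a;\alpha)\mid a\in P\}$ give the \textbf{\v{C}ech persistence
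module}. Suppose that for each $\alpha$ we have a partition of $P$ into blocks
of diameter at most $\epsilon\alpha$, and that blocks can only merge as $\alpha$
grows. Let $\cV(\alpha)$ consist of the sets
$V_J(\alpha)=\bigcup_{a\in J}B(a;\alpha)$, one for each block $J$.

\begin{proposition}
The module $H_p(|N\cV|)$ and the \v{C}ech persistence module are
$c$-approximate for $c=\sqrt{1+\epsilon^2/2}$.
\end{proposition}
\begin{proof}
Let $\cW(\alpha)$ consist of the convex hulls $W_J(\alpha)$ of the sets
$V_J(\alpha)$. The covers in $\cU$ and $\cW$ have convex members and so are
good. At $\alpha=0$ all three covers consist of the points of $P$. For
$\alpha>0$, any $x\in W_J(\alpha)$ satisfies $\|x-y\|<\alpha$ for some convex
combination $y=\sum_{a\in J}\lambda_aa$. Expanding the squares gives
\[
  \sum_{a\in J}\lambda_a\|x-a\|^2
  =\|x-y\|^2+\frac12\sum_{a,b\in J}\lambda_a\lambda_b\|a-b\|^2
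  <c^2\alpha^2.
\]
Hence $W_J(\alpha)\subseteq\bigcup_{a\in J}B(a;c\alpha)$, and this union lies in
one member of $\cV(c\alpha)$. Since $U(\alpha)=V(\alpha)$ and
$V_J(\alpha)\subseteq W_J(\alpha)$ at every scale, \eqref{eq:sandwich} holds and
Theorem~\ref{thm:sandwich} applies.
\end{proof}

\section{Conclusions and future work}
The sandwich theorem follows from straight-line homotopies and the single
composite~\eqref{eq:R}. Every map and homotopy in the proof is written in terms
of distance functions and the contractions that a good cover is assumed to have.

We have shown that each interleaving relation holds up to homotopy, and we make
no claim that these homotopies are compatible with one another. One could ask
whether~\eqref{eq:R} also yields explicit higher homotopies, and what metric
control it gives when the contractions are Lipschitz.

\end{document}
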